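\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{fact}{Fact}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\overline{\Phi}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}

\title{Randomized trimming and mean estimators\\ with exact Gaussian quantiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Can the mean of an arbitrary distribution with finite variance be estimated exactly as accurately as the mean of a normal distribution? Known estimators achieve this to leading order as the confidence level tends to one, but their uniform guarantees do not reach the normal quantile at any fixed level. We show that the quantile itself is attainable. For every $\delta$ below an absolute constant, a randomized trimmed mean of $N$ observations has error at most $(1+o(1))\,\sigma\,\Phi^{-1}(1-\delta/2)/\sqrt N$ with probability $1-\delta$. The estimator does not know $\sigma$, and the $o(1)$ term is $O(\sqrt{\log(N/\delta)/N})$ uniformly over all distributions with finite variance. Thus the normal law is asymptotically least favorable at every sufficiently high confidence level. We also prove that this fails at low confidence levels, and that deterministic permutation-invariant estimators cannot match both normal tails at any level. The main ingredient is a bound for trimmed Poisson sums by the normal tail with constant one.
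\end{abstract}

\noindent\textbf{MSC:} Primary 62G35; secondary 62C20, 60E15.\\
\textbf{Keywords:} mean estimation, heavy tails, minimax quantile, trimmed mean, Poisson process.

\section{Introduction.}

Let $X_1,\ldots,X_N$ be an i.i.d. sample from a distribution $P$ with mean $\mu$ and variance $\sigma^2<\infty$, and let $\bP=1-\Phi$ be the tail of the standard normal law. If $P$ is normal, the sample mean overshoots $\mu$ by more than $z\sigma/\sqrt N$ with probability $\bP(z)$. We want to know what it costs to give up normality. Given $z>0$, let $r_N(z)$ be the infimum of all $r$ for which some estimator $\wh\mu$ satisfies
\begin{equation}\label{eq:goal}
\max_{\pm}\ \PP\left(\pm(\wh\mu-\mu)>\frac{r\sigma}{\sqrt N}\right)\le \bP(z)\qquad\text{for every $P$ with finite variance.}
\end{equation}
The estimator may depend on $N$ and $z$ and may be randomized, but it has no information about $P$. Define $r_N'(z)$ in the same way from the weaker requirement $\PP(|\wh\mu-\mu|>r\sigma/\sqrt N)\le 2\bP(z)$. As the sample mean is minimax in the normal model,
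\begin{equation}\label{eq:trivial}
z\le r_N'(z)\le r_N(z).
\end{equation}
The question is whether $r_N(z)\to z$ as $N\to\infty$. It is the exact form of the problem studied by \citet{catoni}, \citet{dllo} and \citet{minsker22}, who all take the normal quantile as the benchmark.

The difficulty lies in the words ``for every $P$''. For a single distribution, the central limit theorem gives the answer. But $P$ may change with $N$, and then a few rare, large observations can carry part or all of the variance. The error of the normal approximation does not vanish in this situation. To prove that $r_N(z)\to z$, one needs an estimator for which every possible departure from normality acts in the favorable direction.

\subsection{Overview of earlier results.}

The median of means estimator attains the sub-Gaussian radius $\sigma\sqrt{\log(1/\delta)/N}$ at confidence $1-\delta$ up to a constant factor; see the survey by \citet{lm}. For known variance, \citet{catoni} obtained the radius $(1+o(1))z\sigma/\sqrt N$ with the tail bound $e^{-z^2/2}$. This has the right exponent, but exceeds $\bP(z)$ by a factor of about $\sqrt{2\pi}\,z$. \citet{dllo} reached the same exponent without knowing the variance, under a bound on the kurtosis. \citet{minsker22,minsker23} did so with modifications of the median of means based on U-statistics, assuming more than two moments. Under higher moment assumptions, the trimmed mean admits accurate normal approximations far in the tails \citep{oor}.

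For the whole class of distributions with finite and unknown variance, the leading constant was settled by \citet{lv}. Their radius is $(1+o(1))\,\sigma\sqrt{2\log(1/\delta)/N}$, where the $o(1)$ term includes a multiple of $\log\log(1/\delta)/\log(1/\delta)$ and so requires $\delta\to0$. Multivariate results on the leading constant \citep{ghp,rubtsov} also concern the limit $\delta\to 0$. Recently, \citet{vpz} found the exact exponential rate of the error probability for a fixed margin and known variance. At a fixed confidence level, their lower bound is the normal quantile and their upper bound is Catoni's. To our knowledge, the limit of $r_N(z)$ or $r_N'(z)$ was not known for any $z$, even if $\sigma$ is given.

\subsection{Summary of the contributions.}

Our main result, Theorem \ref{th:main}, states that there are absolute constants $z_0,c,C$ such that
\[
z\le r_N(z)\le z\left(1+C\sqrt{\frac{z^2+\log N}{N}}\right)\qquad\text{whenever } z\ge z_0,\quad z^2+\log N\le cN.
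\]
In particular, $r_N(z)\to z$ and $r_N'(z)\to z$ for every fixed $z\ge z_0$. At these confidence levels, heavy tails and an unknown variance cost nothing asymptotically. The estimator can be computed in linear time. It deletes about $z^2/6$ observations, selected at random with preference for those far from a preliminary estimate, and gives the last of them a random weight.

Theorem \ref{th:lower} shows that the answer changes with the confidence level. The limit inferior of $r_N(z)$ is strictly larger than $z$ for all $z<\sqrt7$, and that of $r_N'(z)$ for all $z\le1.2$. Moreover, no deterministic permutation-invariant estimator satisfies \eqref{eq:goal} with $r\to z$, whatever the value of $z$. This rules out, for example, the usual trimmed mean and the permutation-invariant median of means. Finally, the affine-invariant analogue of the main result is false in every dimension $d\ge2$. We have not computed $z_0$. Our proof would give a large value, and locating the transition remains open.

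The upper bound rests on Theorem \ref{th:poisson}, an inequality for Poisson processes. Several ideas in its proof have predecessors. \citet{lv} introduced trimming proportional to the squared deviation, explained the amount $\frac13\log(1/\delta)\approx z^2/6$ by the skewness of the Poisson law, and analyzed it through pointwise dual inequalities. Our random selection rule is the priority sampling of \citet{dlt}. Giving a random weight to a square-biased observation is a variant of the zero-bias transformation of \citet{gr}. The factor $1/z$ lost in Chernoff bounds is the ``missing factor'' of \citet{talagrand}. What is new is that random selection makes the law of the trimmed sum an explicit Gamma mixture, and that this mixture can be compared with the normal tail without any loss.

\subsection{Notation.}

The letters $c,C,c_0,C_1$, etc., denote positive absolute constants unless stated otherwise; those without a subscript may change between occurrences. We write $\phi$ for the standard normal density, $I\{\cdot\}$ for an indicator, and $x_+=\max(x,0)$. We use the relation $\bP(z)\sim\phi(z)/z$ as $z\to\infty$, and the bound $\bP(z)\ge\phi(z)/(2z)$ for $z\ge1$. Standard facts about the Gamma law and the Laplace transform are collected in section \ref{sec:tools}.

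\section{Randomized trimming of Poisson sums.}\label{sec:poisson}

Fix $z\ge\sqrt7$ and set
\[
t=z^2,\qquad k=\left\lceil\frac{t-1}{6}\right\rceil,\qquad \beta=k-\frac{t-1}{6}\in[0,1).
\]
Note that $k\ge t/7$ and $|k-t/6|\le1$. Let $U',U'',U_1,U_2,\ldots$ be independent and uniform on $(0,1)$, and put $V=\beta+U'-U''$. Given a finite list $y$ of real numbers, attach the \emph{key} $U_i/y_i^2$ to each nonzero entry $y_i$. List these entries as $y_{(1)},y_{(2)},\ldots$ in increasing order of their keys, and define
\begin{equation}\label{eq:S}
\cS_z(y)=V y_{(k)}+\sum_{j>k}y_{(j)}.
\end{equation}
If there are fewer than $k$ nonzero entries, set $\cS_z(y)=0$. Clearly, $\cS_z(by)=b\,\cS_z(y)$ for all $b\ne0$.

\begin{theorem}\label{th:poisson}
There exist absolute constants $z_0\ge3$ and $c>0$ with the following property. Let $Y$ be the list of points of a Poisson process on $\R\setminus\{0\}$ with finite intensity measure $\nu$. Suppose that $v=\int x^2d\nu\in(0,\infty)$, and let $m=\int x\,d\nu$. Then for all $z\ge z_0$,
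\[
\max_\pm\ \PP\left(\pm(\cS_z(Y)-m)>z\sqrt v\right)\le e^{-cJ}\,\bP(z),\qquad
J=\int\min\left\{\frac{z^2x^2}{v},\frac{z^4x^4}{v^2}\right\}\nu(dx).
\]
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The untrimmed sum has mean $m$ and variance $v$, and $J$ measures how far it is from being normal. The bound is attained in the limit of many small points.
\item For small points, skewness changes the tail of the untrimmed sum at first order, while the gain $J$ is of second order. Deleting exactly $k-\beta=(t-1)/6$ points on average cancels the first-order term. A lattice structure would produce another first-order term, which is removed by the weight $V$.
\end{enumerate}
\end{remark}

By scaling and reflection, it suffices to bound the upper tail when $v=t$. From now on we assume this, and write
\[
K(dx)=\frac{x^2\nu(dx)}{t},\qquad M=\int\min(x^2,1)\,K(dx)\in(0,1],\qquad \mathcal P=\PP(\cS_z(Y)-m>t).
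\]
Then $K$ is a probability measure and $J=tM$.

The function $a\mapsto\int\min(a,x^{-2})\,dK$ is continuous, and increases strictly until it reaches its supremum $\nu(\R)/t$. For $0<g<\nu(\R)/t$, let $a(g)$ be the solution of
\begin{equation}\label{eq:ag}
\int\min(a,x^{-2})\,K(dx)=g .
\end{equation}
For larger $g$, put $a(g)=\infty$. Always $a(g)\ge g$. For finite $a=a(g)$, let $S_a$ be the sum of the points of a Poisson process with intensity $(1-ax^2)_+\nu(dx)$, and let $Z_a$ have the law $K$ conditioned on $\{ax^2<1\}$. The variables $S_a,Z_a,V$ are taken independent, and $S_\infty=Z_\infty=0$.

\begin{lemma}\label{lem:mixture}
Let $tG$ have the Gamma distribution with shape $k$ and scale $1$. Then
\[
\mathcal P=\E\,p(G),\qquad\text{where}\quad p(g)=\PP\left(S_{a(g)}+VZ_{a(g)}-m>t\right).
\]
\end{lemma}

\begin{proof}
The pairs (point, key) form a Poisson process with intensity $x^2I\{ax^2<1\}\,\nu(dx)\,da$. The number of keys below $a$ is Poisson with mean $\Lambda(a)=t\int\min(a,x^{-2})\,dK$. The points with keys above $a$ are independent of this number, and their sum is distributed as $S_a$. By the Mecke formula \citep[Theorem 4.1]{lp}, the joint law of the $k$-th key, the point $y_{(k)}$ and the sum $\sum_{j>k}y_{(j)}$ is
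\[
\frac{\Lambda(a)^{k-1}e^{-\Lambda(a)}}{(k-1)!}\;x^2I\{ax^2<1\}\,\nu(dx)\,da\;\PP(S_a\in\cdot\,).
\]
Since $\Lambda'(a)=\int x^2I\{ax^2<1\}\,d\nu$ almost everywhere, the substitution $tg=\Lambda(a)$ gives the contribution of $\{tG<\nu(\R)\}$. The process has fewer than $k$ points with probability $\PP(tG\ge\nu(\R))$, which accounts for the rest.
\end{proof}

For complex $w$, we have $\E e^{w(S_a-m)}=e^{t\psi_a(w)}$, where
\begin{equation}\label{eq:psi}
\psi_a(w)=\int f(a,w,x)\,K(dx),\qquad f(a,w,x)=\frac{(e^{wx}-1)(1-ax^2)_+-wx}{x^2}.
\end{equation}
We also set $B_a(w)=\E e^{wVZ_a}$. As $|VZ_a|\le2/\sqrt a$, Markov's inequality gives
\begin{equation}\label{eq:markov}
p(g)\le \exp\left(2\lambda/\sqrt a+t(\psi_a(\lambda)-\lambda)\right),\qquad a=a(g),\quad\lambda>0 .
\end{equation}

\section{Comparison with the normal tail.}\label{sec:comparison}

In this section we prove Theorem \ref{th:poisson}. The variable $G$ concentrates near $1/6$. Our first lemma shows that other values of $a(G)$ are harmless on the exponential scale, and that there is a strict gain at $a=1/6$. Put $a_1=e^{-8}/7$.

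\begin{lemma}\label{lem:global}
\begin{enumerate}
\item[(a)] For every $\eta>0$ there is $c(\eta)>0$ such that the following holds. If $a=a(g)\in[a_1,\infty]$ and $|a-1/6|\ge\eta$, then for some $\lambda\in(0,C]$ and $y\in[-C,C]$,
\[
\psi_a(\lambda)-\lambda\le-\frac12-c(\eta)+\frac y6+(1-e^y)g .
\]
\item[(b)] There are absolute constants $x_0\in(0,1]$ and $c_0>0$ such that the quantities
\[
T=\int_{|x|\le x_0}x\,K(dx),\qquad D=\frac12-\psi_{1/6}(1)
\]
satisfy $T^2\le M$ and $c_0M+T^2/36\le D\le CM$.
\end{enumerate}
\end{lemma}

The second lemma describes the transforms in the complex plane. Call $g$ \emph{regular} if $(1+2g)M\le1/4$, and write $L=g+1/g$.

\begin{lemma}\label{lem:local}
Let $g$ be regular and $a=a(g)$. Then $a\le2g$ and $a-g\le CM(1+g)^2$. Moreover, the following hold for $w=\lambda+is$ with $0<\lambda\le\min(2,\sqrt{g/a_1})$ and $s\in\R$.
\begin{enumerate}
\item[(a)] We have $t(\psi_a(w)-w^2/2)=tT(w^3/6-gw)+\rho$, where $|\rho|\le CJ(1+g)^2(1+|s|)^4$. If $|g-1/6|\le1/12$ and $|w-1|\le1/2$, then
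\[
|\rho+tD|\le CJ\left(|g-1/6|+|w-1|+\sqrt M\right).
\]
\item[(b)] $|B_a(w)|\le C$ and $|B_a(w)-1-\beta Tw|\le CML(1+|s|)^2$.
\item[(c)] $\operatorname{Re}\psi_a(w)\le\psi_a(\lambda)-cs^2$ whenever $|s|\le M^{-1/2}$.
\item[(d)] We have
\[
p(g)=\frac1{2\pi}\int_\R e^{t(\psi_a(w)-w)}B_a(w)\,\frac{ds}{w},
\]
and the integral of the modulus over $|s|>M^{-1/2}$ is at most $C(1+g)M\,e^{t(\psi_a(\lambda)-\lambda)}$.
\end{enumerate}
\end{lemma}

The proofs are given in sections \ref{sec:proof-global} and \ref{sec:proof-local}. We now establish two estimates. The first loses a constant factor and is useful for large $J$.

\begin{proposition}\label{prop:coarse}
There are absolute constants $c_1,C_1$ such that $\mathcal P\le C_1e^{-c_1J}\,\bP(z)$ for all sufficiently large $t$ and all $\nu$.
\end{proposition}

\begin{proof}
Let $M_0$ and $\eta$ be small absolute constants, to be chosen below. We split $\E p(G)$ according to the value of $a=a(G)$.

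If $a<a_1$, then $G<a_1$. This event has probability at most $e^{-t}$ by Fact \ref{fact:gamma}(a).

Suppose that $a\ge a_1$ and $|a-1/6|\ge\eta$. Let $\mathcal I$ be the function in Fact \ref{fact:gamma}(b). By \eqref{eq:markov}, Lemma \ref{lem:global}(a) and the bound $|k-t/6|\le1$,
\[
p(G)\le C\min\left\{1,\ e^{\mathcal I(tG)-u}\right\},\qquad u=\left(\tfrac12+c(\eta)\right)t .
\]
Integrating the tail bound for $\mathcal I(tG)$ gives $\E\min\{1,e^{\mathcal I(tG)-u}\}\le(1+2u)e^{-u}$. So this range contributes at most $Cte^{-t/2-c(\eta)t}$.

It remains to treat $|a-1/6|<\eta$. Assume first that $M\le M_0$. Then $g=G\le a$ is regular, and $|g-1/6|\le\eta+CM$. Take $\lambda=1-T/3$. Parts (b)--(d) of Lemma \ref{lem:local} give
\[
p(g)\le C(t^{-1/2}+M)\,e^{t(\psi_a(\lambda)-\lambda)}\le Ct^{-1/2}(1+\sqrt J)\,e^{t(\psi_a(\lambda)-\lambda)} .
\]
We have $\lambda^2/2-\lambda=-1/2+T^2/18$ and
\[
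\lambda^3/6-g\lambda=-T/9-(g-1/6)+O\left(T^2+|T|\,|g-1/6|\right).
\]
Therefore, by Lemma \ref{lem:local}(a),
\[
\psi_a(\lambda)-\lambda=-\frac12-D-\frac{T^2}{18}-T\left(g-\frac16\right)+O\left(M(\eta+\sqrt M)\right).
\]
Fact \ref{fact:gamma}(c) shows that $\E e^{-tT(G-1/6)}\le C\exp(tT^2/12+CJ\sqrt M)$. Since $1/12-1/18=1/36$, Lemma \ref{lem:global}(b) bounds the contribution of this range by
\[
Ct^{-1/2}e^{-t/2}(1+\sqrt J)\exp\left(-c_0J+CJ(\eta+\sqrt{M_0})\right).
\]
Fix $M_0$ so that the last exponent is at most $-c_0J/2$ for all small enough $\eta$.

Now assume that $M>M_0$. By \eqref{eq:psi}, $|\psi_a(1)-\psi_{1/6}(1)|\le C\eta$. Hence $\psi_a(1)-1\le-1/2-c_0M_0/2$ for $\eta$ small enough, and we fix such an $\eta$. Then \eqref{eq:markov} gives $p(G)\le Ce^{-t/2-ct}$.

In total, $\mathcal P\le Ct^{-1/2}e^{-t/2}(1+\sqrt J)e^{-c_0J/2}+Cte^{-t/2-ct}$. The claim follows because $J\le t$.
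\end{proof}

The second estimate handles bounded $J$. As $J$ can be arbitrarily small compared with any function of $t$, even exponentially small errors cannot be discarded. Every error term must be proportional to $J$.

\begin{proposition}\label{prop:fine}
Fix $J_0>0$. As $t\to\infty$, uniformly over all $\nu$ with $J\le J_0$,
\[
\frac{\mathcal P}{\bP(z)}=\exp\left(-t\left(D-\frac{T^2}{36}\right)\right)+o(1)\,J .
\]
\end{proposition}

\begin{proof}
In this proof, constants may depend on $J_0$, and $t$ is large. Note that $M\le J_0/t\to0$ and $0\le tD\le CJ$. Put
\[
\xi=\sqrt t\,T,\qquad \zeta=\sqrt t\,(g-1/6),\qquad \lambda=\min\left(1,\sqrt{g/a_1}\right),\qquad w=\lambda+is,\qquad H=\sqrt t\,(w^3/6-gw).
\]
Then $\xi^2\le J$. Under the expectation sign, all these quantities are evaluated at $g=G$. Call $g$ \emph{central} if $|g-1/6|\le1/12$; in this case $\lambda=1$.

\medskip\noindent\emph{Step 1: the first-order term vanishes.} Define
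\[
p_0(g)=\frac1{2\pi}\int_\R e^{t(w^2/2-w)}\,(1+\xi H+\beta Tw)\,\frac{ds}w .
\]
The term $1$ contributes $\bP(z)$ by Fact \ref{fact:inversion}. The rest of the integrand equals $Te^{t(w^2/2-w)}(tw^2/6-tg+\beta)$. It is entire, so we may move the line of integration to $\operatorname{Re}w=1$. As $(t-1)/6+\beta=k$, we obtain
\[
p_0(g)=\bP(z)+\frac{Te^{-t/2}}{\sqrt{2\pi t}}\,(k-tg).
\]
Since $\E\,tG=k$, it follows that $\mathcal P-\bP(z)=\E[p(G)-p_0(G)]$.

\medskip\noindent\emph{Step 2: large $g$.} We have $|p(g)-p_0(g)|\le C(1+g)$, and
\[
\E\left[(1+G)\,I\{G>M^{-1/2}\}\right]\le Ce^{-t/(4\sqrt M)}\,\E e^{tG/2}=C\,2^ke^{-t/(4\sqrt M)}=o(M)\,\bP(z).
\]
From now on we restrict attention to $g\le M^{-1/2}$, also inside expectations. Such $g$ are regular. Write $B=B_{a(g)}(w)$ and $F(w)=t(\psi_{a(g)}(w)-w^2/2)=\xi H+\rho$. By Lemma \ref{lem:local}(d),
\begin{equation}\label{eq:difference}
p(g)-p_0(g)=\frac1{2\pi}\int_\R e^{t(w^2/2-w)}\,\Delta\,\frac{ds}w,\qquad \Delta=e^{F}B-1-\xi H-\beta Tw .
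\end{equation}

\medskip\noindent\emph{Step 3: an envelope.} Let $W=e^{t(\lambda^2/2-\lambda)}\max(1,e^{F(\lambda)})$. By Lemma \ref{lem:local}(c),
\begin{equation}\label{eq:envelope}
\left|e^{t(w^2/2-w)}\right|\max\left(1,|e^{F(w)}|\right)\le We^{-cts^2}\qquad\text{for }|s|\le M^{-1/2}.
\end{equation}
For central $g$, Lemma \ref{lem:local}(a) gives $W\le Ce^{-t/2+C|\zeta|}$. For all $g\le M^{-1/2}$ we have $J(1+g)\le C\sqrt t$, so the same lemma gives $|F(\lambda)|\le C\sqrt t(1+g)$. We claim that for each fixed $b$,
\begin{equation}\label{eq:noncentral}
\E\left[L^bW\,I\{G\text{ is not central}\}\right]\le e^{-t/2-ct}.
\end{equation}
Indeed, the fourth moment of $L^be^{C\sqrt t(1+G)}$ is $e^{O(\sqrt t)}$ by Fact \ref{fact:gamma}(d). On the event $\{G<a_1\}$, of probability at most $e^{-t}$, we use $\lambda^2/2-\lambda\le0$. On the rest of the non-central event, of probability at most $2e^{-ct}$, we have $\lambda^2/2-\lambda=-1/2$. H\"older's inequality with exponents $4$ and $4/3$ proves \eqref{eq:noncentral}. In particular, $\E[(1+G)W]\le Ce^{-t/2}$.

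\medskip\noindent\emph{Step 4: high frequencies.} Consider the part of \eqref{eq:difference} with $|s|>M^{-1/2}$. By Lemma \ref{lem:local}(d), the term $e^FB$ contributes at most $C(1+g)MW$. The polynomial terms obey the same bound, owing to the factor $e^{-ts^2/2}$. The expectation is at most $CMe^{-t/2}\le CJt^{-1/2}\,\bP(z)$.

\medskip\noindent\emph{Step 5: low frequencies.} Let $|s|\le M^{-1/2}$, and decompose
\[
\Delta=\left(e^F-1-F\right)+\rho+\Delta',\qquad \Delta'=(B-1-\beta Tw)+(e^F-1)(B-1).
\]
Parts (a) and (b) of Lemma \ref{lem:local} imply that
\[
|F|\le C\sqrt J\,(1+|H|)L^2(1+|s|)^4,\qquad |B-1|\le C\sqrt{J/t}\;L(1+|s|)^2 .
\]
Both $|e^F-1|/|F|$ and $|e^F-1-F|/|F|^2$ are at most $\max(1,|e^F|)$. Consequently,
\begin{equation}\label{eq:Delta}
|\Delta|+\sqrt t\,|\Delta'|\le CJ\max(1,|e^F|)\,(1+|H|)^2L^4(1+|s|)^8 .
\end{equation}
As $|H|\le C\sqrt t\,L(1+|s|)^3$ and $1/|w|\le CL$, inequalities \eqref{eq:envelope}--\eqref{eq:Delta} show that non-central $g$ contribute $O(Jte^{-t/2-ct})=o(J)\,\bP(z)$.

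For central $g$, substitute $s=u/\sqrt t$. Then
\[
e^{t(w^2/2-w)}=e^{-t/2-u^2/2},\qquad H=w\left(H_0-\frac{u^2}{6\sqrt t}\right),\qquad H_0=\frac{iu}3-\zeta .
\]
The preceding steps give
\begin{equation}\label{eq:central}
\frac{\mathcal P}{\bP(z)}-1=\frac{\phi(z)}{z\bP(z)}\;\E\left[I\{G\text{ is central}\}\int_{|u|\le\sqrt{t/M}}\frac{\Delta}{w}\,\phi(u)\,du\right]+o(J).
\end{equation}
By \eqref{eq:envelope} and \eqref{eq:Delta}, the integrand is bounded in modulus by $CJe^{C|\zeta|-cu^2}$. The same bound holds, for all $u$ and $\zeta$, for $\Delta_0\phi(u)$, where
\[
\Delta_0=e^{\xi H_0-tD}-1-\xi H_0 .
\]
Fix $R>0$. Uniformly over $|u|,|\zeta|\le R$, we have $w=1+o(1)$, $H=H_0+o(1)$ and $\Delta'=o(J)$. The second part of Lemma \ref{lem:local}(a) gives $\rho=-tD+o(J)$. On the relevant set, the partial derivatives of $(x,y)\mapsto e^{x+y}-1-x$ are $O(\sqrt J)$ and $O(1)$ respectively. Hence $\Delta/w=\Delta_0+o(J)$ for $|u|,|\zeta|\le R$.

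The exponential moments of $\zeta$ are bounded by Fact \ref{fact:gamma}(d). The complement of this box therefore contributes at most $\eps(R)J$, where $\eps(R)\to0$ as $R\to\infty$. Thus \eqref{eq:central} becomes
\[
\frac{\mathcal P}{\bP(z)}-1=\E\int_\R\Delta_0\,\phi(u)\,du+o(J)=e^{-tD-\xi^2/18}\,\E e^{-\xi\zeta}-1+\xi\,\E\zeta+o(J).
\]
Let $y=\xi\,\E\zeta=(k-t/6)T$, so that $y^2\le J/t$. By Fact \ref{fact:gamma}(c), $\E e^{-\xi\zeta}=\exp(-y+\xi^2/12+o(J))$. With $x=-tD+\xi^2/36=O(J)$, the right-hand side equals
\[
e^{x-y}-1+y+o(J)=e^x-1+y(1-e^x)+O(y^2)+o(J)=e^x-1+o(J). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:poisson}]
Choose $J_0>0$ with $C_1e^{-c_1J_0/2}\le1$. If $J\ge J_0$, Proposition \ref{prop:coarse} gives $\mathcal P\le e^{-c_1J/2}\,\bP(z)$. If $J\le J_0$, Proposition \ref{prop:fine} and Lemma \ref{lem:global}(b) give, for all $t$ above an absolute constant,
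\[
\frac{\mathcal P}{\bP(z)}\le e^{-c_0J}+\frac{c_0}2e^{-c_0J_0}J\le e^{-c_0J/2}. \qedhere
\]
\end{proof}

\section{Implications for mean estimation.}\label{sec:mean}

We return to the sample $X_1,\ldots,X_N$. Given $z\ge z_0$, set
\[
\tau=z^2+\log N,\qquad \ell=\lceil8\tau\rceil,\qquad b=\left\lceil\sqrt{N/\tau}\right\rceil,\qquad N_0=\ell b,\qquad n=N-N_0-2\sqrt{N\tau}.
\]
If $\tau\le N/1600$, then $n\ge N-20\sqrt{N\tau}\ge N/2$. The estimator is constructed as follows.
\begin{enumerate}
\item Split the first $N_0$ observations into $\ell$ blocks of size $b$, and let $\wh\mu_0$ be a median of the block means.
\item Draw an independent Poisson variable $\Pi$ with mean $n$, and let $N_1=\min(\Pi,N-N_0)$.
\item With $z'=z+1/N$ and $\cS$ defined by \eqref{eq:S}, return
\[
\wh\mu_N=\wh\mu_0+\frac1n\,\cS_{z'}\left(X_{N_0+1}-\wh\mu_0,\ldots,X_{N_0+N_1}-\wh\mu_0\right).
\]
\end{enumerate}
Only averaging and selection are involved, so $O(N)$ operations suffice.

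\begin{theorem}\label{th:main}
Let $z\ge z_0$ and $\tau=z^2+\log N\le N/1600$. For every distribution $P$ with mean $\mu$ and finite variance $\sigma^2$,
\[
\max_\pm\ \PP\left(\pm(\wh\mu_N-\mu)>\left(1+C\sqrt{\frac\tau N}\right)\frac{z\sigma}{\sqrt N}\right)\le\bP(z),
\]
where $C$ is an absolute constant. Consequently, for every fixed $z\ge z_0$,
\[
\lim_{N\to\infty}r_N(z)=\lim_{N\to\infty}r_N'(z)=z .
\]
\end{theorem}

\begin{proof}
We may assume that $\sigma>0$. By Chebyshev's inequality, each block mean lies within $2\sigma/\sqrt b$ of $\mu$ with probability at least $3/4$. Hoeffding's inequality then gives $|\wh\mu_0-\mu|\le2\sigma/\sqrt b$ outside an event of probability $e^{-\ell/8}\le e^{-\tau}$. By Bernstein's inequality for the Poisson law, $\PP(\Pi>N-N_0)\le e^{-\tau}$.

Extend the sample to an infinite i.i.d. sequence, and define $\tilde\mu$ like $\wh\mu_N$ but with $\Pi$ in place of $N_1$. Conditionally on $\wh\mu_0$, the nonzero residuals used by $\tilde\mu$ form a Poisson process with
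\[
m=n(\mu-\wh\mu_0),\qquad v=n\left(\sigma^2+(\mu-\wh\mu_0)^2\right),
\]
and $\tilde\mu-\mu=(\cS_{z'}-m)/n$. Theorem \ref{th:poisson} yields
\[
\PP\left(\pm(\wh\mu_N-\mu)>z'\sigma\sqrt{\frac{1+4/b}{n}}\right)\le\bP(z')+2e^{-\tau}.
\]
Since $\phi(x)\ge x\bP(x)$ for all $x$, and $z\ge3$,
\[
\bP(z)-\bP(z')\ge\left(1-e^{-z/N}\right)\bP(z)\ge\frac{\phi(z)}{4N}\ge\frac{2e^{-z^2}}N=2e^{-\tau}.
\]
Also, $z'\sqrt{(1+4/b)N/n}\le z(1+C\sqrt{\tau/N})$. This proves the deviation bound.

For the last claim it remains to recall the proof of \eqref{eq:trivial}. Take $P=\mathcal N(\mu,1)$ and put the prior $\mathcal N(0,A)$ on $\mu$. The posterior is normal with variance $(N+1/A)^{-1}$. Hence no estimator is within $r/\sqrt N$ of $\mu$ with average probability above $1-2\bP(r\sqrt{1+1/(NA)})$. Now let $A\to\infty$.
\end{proof}

The remainder can be moved from the radius to the probability in the classical Cram\'er range. Also, when many means are estimated at once, the restriction $z\ge z_0$ holds automatically.

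\begin{corollary}\label{cor}
\begin{enumerate}
\item[(a)] If $z_0+1\le z=o(N^{1/6})$, there is an estimator such that, uniformly over all $P$ with finite variance,
\[
\PP\left(|\wh\mu-\mu|>z\sigma/\sqrt N\right)\le(1+o(1))\,2\bP(z).
\]
\item[(b)] Let $\alpha\in(0,1)$, and let $d$ be larger than a constant depending on $\alpha$. Define $z$ by $(1-2\bP(z))^d=1-\alpha$. Over all distributions on $\R^d$ with independent coordinates and unknown finite variances $\sigma_j^2>0$, the minimax $(1-\alpha)$-quantile of $\sqrt N\max_j|\wh\mu_j-\mu_j|/\sigma_j$ converges to $z$ as $N\to\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), apply Theorem \ref{th:main} with $\tilde z=z/(1+C\sqrt{\tau/N})$ in place of $z$. Then $\log(\bP(\tilde z)/\bP(z))=O(z^2\sqrt{\tau/N})=o(1)$. For (b), note that $z\ge z_0$ for large $d$, and apply the theorem to each coordinate with independent randomization. The lower bound follows from the Bayesian argument above, applied to the product prior.
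\end{proof}

\section{Where the normal quantile is out of reach.}\label{sec:lower}

We now show that the restrictions in Theorem \ref{th:main} reflect real obstructions. Let $r_N^{\mathrm{sym}}(z)$ be defined like $r_N(z)$, with the estimator required to be a non-random symmetric function of $X_1,\ldots,X_N$.

\begin{theorem}\label{th:lower}
\begin{enumerate}
\item[(a)] If $0<z<\sqrt7$, then $\liminf_N r_N(z)>z$.
\item[(b)] For every $z>0$, $\liminf_N r_N^{\mathrm{sym}}(z)>z$.
\item[(c)] If $0<z\le1.2$, then $\liminf_N r_N'(z)>z$.
\item[(d)] Let $d\ge2$, let $\delta$ be below an absolute constant, and let $N\ge N(\delta)$. Suppose that an estimator satisfies $\PP(\|\Sigma^{-1/2}(\wh\mu-\mu)\|_2>r/\sqrt N)\le\delta$ for every distribution on $\R^d$ with a finite nonsingular covariance $\Sigma$. Then $r^2\ge2.05\log(1/\delta)$.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
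\item As $2\bP(\sqrt7)\approx0.008$, part (a) excludes the equal-tailed normal guarantee at the levels $95\%$ and $99\%$ when the variance is unknown.
\item In the normal model with fixed $d$, the value of $r^2$ in part (d) is $(2+o(1))\log(1/\delta)$ as $\delta\to0$. So the affine-invariant form of Theorem \ref{th:main} holds only on the line. \citet{cc} proved stronger barriers for this loss in high dimensions; the point of (d) is that a gap appears already in the plane.
\end{enumerate}
\end{remark}

\begin{proof}
\emph{Reduction for (a) and (b).} Suppose that \eqref{eq:goal} holds along a subsequence with radii $r\to z$. Fix $\lambda_->0$, and let $\sqrt{\lambda_{+,N}}=\sqrt{\lambda_-}+r+1/N$. Then
\[
\lambda_-+r\sqrt{\lambda_-}<\lambda_{+,N}-r\sqrt{\lambda_{+,N}} .
\]
For Bernoulli$(\lambda/N)$ observations, $N\mu=\lambda$ and $N\sigma^2\le\lambda$. Therefore
\[
\chi_N(i)=\PP\left(N\wh\mu>\lambda_-+r\sqrt{\lambda_-}\ \middle|\ X_1+\ldots+X_N=i\right)
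\]
is a test with size at most $\bP(z)$ at $\lambda_-$ and power at least $\Phi(z)$ at $\lambda_{+,N}$. By sufficiency, it does not depend on $\lambda$. Pass to a pointwise convergent subsequence and use the Poisson limit theorem in total variation. We obtain $\chi:\{0,1,\ldots\}\to[0,1]$ with
\begin{equation}\label{eq:test}
\E_{\lambda_-}\chi\le\bP(z),\qquad \E_{\lambda_+}\chi\ge\Phi(z),\qquad \sqrt{\lambda_+}=\sqrt{\lambda_-}+z,
\end{equation}
where $\E_\lambda$ refers to the Poisson law with mass function $\pi_\lambda$. In case (b), $\chi$ takes only the values $0$ and $1$.

For a large integer $j$, let
\[
\chi_j^*(i)=I\{i>j\}+\tfrac12I\{i=j\},\qquad \eps=\frac1{2\sqrt j},\qquad \lambda(x)=\left(\sqrt j+\frac x2\right)^2,\qquad Q(x)=\E_{\lambda(x)}\chi_j^* .
\]
The derivative of $\E_\lambda\chi_j^*$ in $\lambda$ is $(\pi_\lambda(j-1)+\pi_\lambda(j))/2$. So for $x>-1/\eps$,
\[
Q'(x)=\sqrt j\,\pi_j(j)\,(1+\eps x)^{2j}e^{-2j\eps x-x^2/4}\;\frac{(1+\eps x)+(1+\eps x)^{-1}}2\le C(1+x^2)e^{-x^2/4}.
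\]
Stirling's and Taylor's formulas give
\[
Q'(x)=\phi(x)\left[1+\eps\frac{x^3}6+\eps^2\left(\frac{x^6}{72}-\frac{x^4}8+\frac{x^2}2-\frac13\right)\right]+O(\eps^3)
\]
in $L_1(\R)$. Integrating, we get
\[
Q(x)=\Phi(x)-\phi(x)\left[\eps\,\frac{x^2+2}6+\eps^2\,\frac{x^5-4x^3+24x}{72}\right]+O(\eps^3).
\]
For fixed $y$, the solution of $Q(x)=\Phi(y)$ is thus
\[
x(y)=y+\eps\,\frac{y^2+2}6+\eps^2\,\frac{y(7-y^2)}{18}+O(\eps^3).
\]
Choose $\lambda_-=\lambda(x(-z))$, so that $\lambda_+=\lambda(x(-z)+2z)$. Then
\begin{equation}\label{eq:power}
\E_{\lambda_-}\chi_j^*=\bP(z),\qquad \E_{\lambda_+}\chi_j^*=\Phi(z)-\eps^2\phi(z)\,\frac{z(7-z^2)}9+O(\eps^3).
\end{equation}

\emph{Proof of (a).} By the Neyman--Pearson lemma, $\chi_j^*$ is most powerful among tests of size at most $\bP(z)$. If $z^2<7$ and $j$ is large, \eqref{eq:power} contradicts \eqref{eq:test}.

\emph{Proof of (b).} Here constants may depend on $z$. Let $\theta=\chi-\chi_j^*$. By \eqref{eq:test} and \eqref{eq:power}, $\E_{\lambda_-}\theta\le0$ and $\E_{\lambda_+}\theta\ge-C\eps^2$. The likelihood ratio has the form $\pi_{\lambda_+}(i)/\pi_{\lambda_-}(i)=\omega\gamma^{i-j}$, with $\omega\to1$ and $\log\gamma\sim4z\eps$. Since $\theta(i)\le0$ for $i>j$ and $\theta(i)\ge0$ for $i<j$,
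\[
\sum_i|\theta(i)|\,|\gamma^{i-j}-1|\,\pi_{\lambda_-}(i)=\E_{\lambda_-}\theta-\omega^{-1}\E_{\lambda_+}\theta\le\E_{\lambda_-}\theta+C\eps^2 .
\]
Hence both the left-hand side and $|\E_{\lambda_-}\theta|$ are at most $C\eps^2$.

Fix an integer $R$. For large $j$, the indices with $|i-j|>R$ contribute at most $C\eps/R$ to $\E_{\lambda_-}\theta$ in absolute value. For the remaining indices, $\pi_{\lambda_-}(i)=(2\phi(z)+o(1))\eps$, and the sum of the values $\theta(i)$ lies in $\frac12+\mathbb Z$. It follows that $|\E_{\lambda_-}\theta|\ge(\phi(z)-C/R-o(1))\eps$. For large $R$, this is a contradiction.

\emph{Proof of (c).} The function $e^{-z^2}-2\bP(z)$ vanishes at $0$ and is positive at $1.2$. Its derivative changes sign once in between, from plus to minus. So for $z\in(0,1.2]$ we can pick $\lambda>z^2$ with $e^{-\lambda}>2\bP(z)$.

Suppose that the two-sided guarantee holds along a subsequence with radii $r\to z$. Let $X/x$ be Bernoulli$(\lambda/N)$, where $x>0$. For large $N$, success requires $N\wh\mu\ge x(\lambda-r\sqrt\lambda)>0$. The law of $\wh\mu$ on the all-zero sample does not depend on $x$. Letting $x\to\infty$, we get $(1-\lambda/N)^N\le2\bP(z)$, which is false for large $N$.

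\emph{Proof of (d).} It suffices to consider $d=2$, as independent normal coordinates can be appended. Let $e_1,e_2,e_3$ be unit vectors with sum zero, and let $n$ be a positive integer. Let $P_j$ put mass $2n/(3N)$ at $e_j$, mass $7n/(6N)$ at each of the other two vectors, and the rest at $0$. Under $P_j$,
\[
N\langle\mu,e_j\rangle=-n/2,\qquad N\langle\Sigma e_j,e_j\rangle\le5n/4 .
\]
If $r^2<n/5$, success under $P_j$ forces $\langle\wh\mu,e_j\rangle<0$. This cannot hold for all three $j$ at once.

The three product measures coincide on the event that each $e_i$ is observed exactly $n$ times. As $N\to\infty$, the probability of this event tends to $q_n=(n^ne^{-n}/n!)^3(49/54)^n$. Thus $r^2\ge n/5$ whenever $q_n>3\delta$ and $N$ is large. The largest such $n$ is $(1+o(1))\log(1/\delta)/\log(54/49)$ as $\delta\to0$, and $1/(5\log(54/49))>2.05$.
\end{proof}

\section{Open questions.}

\begin{itemize}
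\item[(i)] For which $z$ does $r_N(z)$ converge to $z$? We know that it does for $z\ge z_0$ and does not for $z<\sqrt7$. For the two-sided radius $r_N'$, our results leave the level $95\%$ undecided. If $\sigma$ is known, we have no example in which the two-sided normal quantile fails at any level.
\item[(ii)] Suppose that the covariance of a random vector is known to be at most the identity. Is the exact $\chi_d$ quantile attainable for the Euclidean error at fixed high confidence levels? Theorem \ref{th:lower}(d) does not exclude this.
\item[(iii)] The remainder $\sqrt{\tau/N}$ in Theorem \ref{th:main} comes from the preliminary estimate and from Poissonization. Can it be reduced to the order $z^2/N$ that appears in Catoni's bound?
\end{itemize}

\section{Remaining proofs.}

\subsection{Technical tools.}\label{sec:tools}

\begin{fact}\label{fact:gamma}
Let $tG$ have the Gamma distribution with shape $k$ and scale $1$, where $k\ge t/7$ and $|k-t/6|\le1$.
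\begin{enumerate}
\item[(a)] $\PP(G\le a_1)\le(ta_1)^k/k!\le(7ea_1)^k\le e^{-t}$.
\item[(b)] Let $\mathcal I(u)=\sup_y\{ky+(1-e^y)u\}=u-k-k\log(u/k)$. Then $\PP(\mathcal I(tG)\ge x)\le2e^{-x}$ for all $x\ge0$. In particular, $\PP(|G-1/6|>1/12)\le2e^{-ct}$ for large $t$.
\item[(c)] For $|T|\le1/2$,
\[
\log\E e^{-tT(G-1/6)}=\frac{tT}6-k\log(1+T)=-\left(k-\frac t6\right)T+\frac{tT^2}{12}+O\left(T^2+t|T|^3\right).
\]
\item[(d)] For each fixed $b>0$, the quantities $\E e^{b\sqrt t|G-1/6|}$ and $\E(G+1/G)^b$ remain bounded as $t\to\infty$.
\end{enumerate}
\end{fact}

Part (b) is the two-sided Chernoff bound. Parts (c) and (d) follow from the identities $\E e^{utG}=(1-u)^{-k}$ and $\E(tG)^b=\Gamma(k+b)/\Gamma(k)$. We also use the inversion formula for the Laplace transform.

\begin{fact}\label{fact:inversion}
Let $Z$ have a continuous distribution, and let $\E e^{\lambda Z}<\infty$ for some $\lambda>0$. Then, with $w=\lambda+is$,
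\[
\PP(Z>0)=\frac1{2\pi}\int_\R\E e^{wZ}\,\frac{ds}w
\]
provided that the integral converges absolutely.
\end{fact}

\subsection{Proof of Lemma \ref{lem:global}.}\label{sec:proof-global}

Let
\[
h(y)=\frac{e^y-1-y}{y^2}=\int_0^1(1-\theta)e^{\theta y}\,d\theta,\qquad b(y)=e^{-y}h'(y)>0 .
\]
The integral representation shows that $h(y)$ is a strictly concave function of $e^y$. Comparing it with its tangent line, we get
\begin{equation}\label{eq:tangent}
h(u)\le h(y)+b(y)(e^u-e^y),
\end{equation}
with equality only if $u=y$. Note that $h(0)=1/2$ and $b(0)=1/6$. The case $y=0$ of \eqref{eq:tangent} is a relative of the inequality $e^{u-u^2/6}\le1+u+u^2/3$ of \citet{delyon}.

\medskip\noindent\emph{Part (a).} After multiplication by $u^2$, inequality \eqref{eq:tangent} reads
\begin{equation}\label{eq:Qy}
(e^u-e^y)\left(1-b(y)u^2\right)\le Q_y(u):=1-e^y+u+h(y)u^2 .
\end{equation}
The convex quadratic $Q_y$ vanishes at $u=y$, and $Q_y'(y)=2(e^y-1)/y-1$. The last expression increases in $y$ and has a unique zero $y_*<0$.

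Let $y\ge y_*$. Then $Q_y(u)\ge0$ for $u\ge y$. If $u<y$ and $b(y)u^2\ge1$, then the left side of \eqref{eq:Qy} is nonnegative, so again $Q_y(u)\ge0$. Therefore
\begin{equation}\label{eq:kappa}
(e^u-e^y)\,\kappa\le Q_y(u)\qquad\text{for all }u\in\R\text{ and }\kappa=\left(1-b(y)u^2\right)_+ .
\end{equation}
For $y=y_*$, the quadratic is nonnegative everywhere. In this case \eqref{eq:kappa} holds for every $\kappa$ between $0$ and $(1-b(y_*)u^2)_+$.

Put $\lambda=1/(2h(y))$ and $\alpha(y)=b(y)\lambda^2$. Suppose that either $a=\alpha(y)$, or $y=y_*$ and $a\in[\alpha(y_*),\infty]$. Applying \eqref{eq:kappa} with $u=\lambda x$ and $\kappa=(1-ax^2)_+$, we get
\[
f(a,\lambda,x)\le h(y)\lambda^2+(1-e^y)\min(a,x^{-2}).
\]
Now integrate against $K$ and use \eqref{eq:ag}. If $a=\infty$, use instead that $\int x^{-2}dK\le g$ and $1-e^{y_*}>0$. In either case,
\[
\psi_a(\lambda)-\lambda\le-\frac1{4h(y)}+(1-e^y)g .
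\]
Next, we check that
\begin{equation}\label{eq:strict}
-\frac1{4h(y)}<-\frac12+\frac y6\qquad\text{for }y\ne0 .
\end{equation}
This is equivalent to $(3-y)(e^y-1-y)-\frac32y^2<0$. The function on the left vanishes at $0$ together with its derivative. Its second derivative is $(1-y)e^y-1$, which is negative for $y\ne0$. This proves \eqref{eq:strict}.

The function $\alpha$ is continuous and $\alpha(0)=1/6$. For $y\ge0$ we have $h'(y)\le h(y)$ and $h(y)\ge1/2$, so $\alpha(y)\le e^{-y}/2$. Hence every $a\in[a_1,\infty]$ is covered by the construction with some $y$ in a fixed compact interval $[y_*,C]$. If $|a-1/6|\ge\eta$, this $y$ is bounded away from $0$ in terms of $\eta$. The gap in \eqref{eq:strict} is then at least some $c(\eta)>0$.

\medskip\noindent\emph{Part (b).} We have $D=\int d(x)\,dK$, where $d(x)=1/2-f(1/6,1,x)$. For $x^2\le6$,
\[
d(x)=h(0)+b(0)(e^x-1)-h(x).
\]
This is positive for $x\ne0$ by \eqref{eq:tangent}, and equals $x^2/24+O(|x|^3)$ near $0$. For $x^2\ge6$, we have $d(x)=1/2+1/x\in[0.09,1]$. Thus $d(x)\le C\min(x^2,1)$. Moreover, there is $x_0\in(0,1]$ such that $d(x)\ge x^2/30$ for $|x|\le x_0$ and $d(x)\ge c$ for $|x|>x_0$. It remains to note that $T^2\le\int_{|x|\le x_0}x^2\,dK\le M$ by the Cauchy--Schwarz inequality. \qed

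\subsection{Proof of Lemma \ref{lem:local}.}\label{sec:proof-local}

By Markov's inequality, $K(ax^2\ge1)\le(1+a)M$ for every $a>0$. At $a=2g$, the left side of \eqref{eq:ag} is therefore at least $2g(1-1/4)>g$. Hence $a=a(g)\le2g$, and
\[
K(ax^2\ge1)\le\frac14,\qquad 0\le a-g\le a\,K(ax^2\ge1)\le CM(1+g)^2 .
\]
The restriction on $\lambda$ ensures that $|\lambda x|\le a_1^{-1/2}$ whenever $ax^2\le1$. We use this throughout.

\medskip\noindent\emph{Part (a).} Define
\[
R(a,w,x)=f(a,w,x)-\frac{w^2}2-\left(\frac{w^3}6-aw\right)x\,I\{|x|\le x_0\},
\]
so that $\rho=t\int R\,dK-tT(a-g)w$. The second term is at most $CJ\sqrt M(1+g)^2|w|$ in modulus.

If $ax^2\le1$, then $f=w^2h(wx)-a(e^{wx}-1)$. The functions $h$ and $\exp$ and their first two derivatives are bounded on the half-plane $\{\operatorname{Re}u\le a_1^{-1/2}\}$. By Taylor's formula, $|R|\le C(|w|^4+a|w|^2)x^2$ when $|x|\le x_0$, and $|R|\le C(|w|^2+\sqrt a\,|w|)$ when $|x|>x_0$. If $ax^2>1$, then $f=-w/x$, so $|R|\le C(1+a)(1+|w|)^3$; in this case $\min(x^2,1)\ge1/(1+a)$. In all cases,
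\[
|R|\le C(1+a)^2(1+|w|)^4\min(x^2,1),
\]
which proves the first bound.

For the second bound, note that $a\in[1/12,1/2]$. If $|x|\le x_0$, then $R/x^2$ coincides with an entire function of $(a,w,x)$. If $|x|>x_0$, then $R$ is Lipschitz in $(a,w)$ on the set in question, uniformly in $x$, because $(1-ax^2)_+=0$ for $x^2\ge12$. Hence
\[
|R(a,w,x)-R(1/6,1,x)|\le C\left(|a-1/6|+|w-1|\right)\min(x^2,1).
\]
Since $\int R(1/6,1,x)\,dK=-D$ and $|a-g|\le CM$, the claim follows.

\medskip\noindent\emph{Part (b).} The real part of $wVZ_a$ is bounded by an absolute constant. So $|B_a(w)|\le C$, and
\[
|B_a(w)-1-\beta w\,\E Z_a|\le C|w|^2\,\E Z_a^2\le C|w|^2(1+1/a)M .
\]
Furthermore, as $|Z_a|\le a^{-1/2}$,
\[
|\E Z_a-T|\le a^{-1/2}K(|x|>x_0)+\left(1+a^{-1/2}\right)K(ax^2\ge1)\le CLM .
\]

\medskip\noindent\emph{Part (c).} Let
\[
q(s)=\psi_a(\lambda)-\operatorname{Re}\psi_a(w)=\int\frac{1-\cos sx}{x^2}\,e^{\lambda x}(1-ax^2)_+\,K(dx)\ge0 .
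\]
The set $\{x^2<2M\}$ has $K$-measure at least $1/2$. On this set, $ax^2\le1/2$ and $e^{\lambda x}\ge e^{-2}$. If $|s|\le M^{-1/2}$, then also $1-\cos sx\ge s^2x^2/3$ there. Thus $q(s)\ge cs^2$.

\medskip\noindent\emph{Part (d).} Here the weight $V$ is used. For fixed $x$ with $ax^2<1$,
\[
\left|\E e^{wxV}\right|=\left|e^{(\beta-1)wx}\,\frac{(e^{wx}-1)^2}{w^2x^2}\right|\le\frac C{|w|^2}\cdot\frac{(e^{\lambda x}-1)^2+2e^{\lambda x}(1-\cos sx)}{x^2}.
\]
Multiply the term containing the cosine by $1=(1-ax^2)+ax^2$, and integrate against the law of $Z_a$. This gives
\[
|B_a(w)|\le\frac{C(1+a+q(s))}{|w|^2}.
\]
In words, $B_a$ is small at exactly those frequencies where the transform of $S_a$ fails to decay. Since $q(s)e^{-tq(s)}\le1$,
\[
\left|e^{t(\psi_a(w)-w)}\,\frac{B_a(w)}w\right|\le\frac{C(1+g)}{|w|^3}\,e^{t(\psi_a(\lambda)-\lambda)} .
\]
Integration over $|s|>M^{-1/2}$ gives the stated bound. The integral over $\R$ converges absolutely and $VZ_a$ has a continuous law, so Fact \ref{fact:inversion} gives the formula for $p(g)$. \qed

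\end{document}
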